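\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}\newcommand{\G}{\mathbb G}\newcommand{\bP}{\mathbf P}
\newcommand{\V}{\mathcal Z}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hgt}{\operatorname{ht}}\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Linnik's problem in fiber bundles]{Linnik's problem in fiber bundles with an asymptotically optimal error term}
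\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count matrices in $\SL_d(\Z)$ whose last column lies on the level set $Q=T$ of an integral quadratic form. Bersudsky and Shapira proved that these matrices equidistribute, with no rate, under restrictions on the signature of $Q$, on the levels $T$ and on the congruence conditions. We remove the three restrictions for every $d\ge4$ and save a power $T^{-\delta_d}$.

Moreover, $\delta_d\ge\frac12-\frac Cd$ for an absolute constant $C$. The limit $\frac12$ is best possible, even for a single compactly supported test function.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Linnik type problems}
Let $Q$ be a non-degenerate integral quadratic form in $d$ variables. Linnik's problem asks how the primitive solutions of $Q(v)=T$ are distributed after radial projection to the quadric $Q=1$. For $d\ge4$ the circle method gives the answer, and a bounded region receives about $T^{d/2-1}$ points.

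\subsubsection{The problem in $\SL_d$}
The set
\[
\V_T(\R)=\{g\in\SL_d(\R)\mid Q(ge_d)=T\}
\]
is a fiber bundle over the quadric $Q=T$. Its integral points above a primitive vector $v$ form one coset of $\SL_{d-1}(\Z)\ltimes\Z^{d-1}$. The position of this coset in the fiber records the orthogonal lattice $\Lambda_v=\{x\in\Z^d\mid x\cdot v=0\}$, together with a translate of it called the orthogonal grid. There is a natural rescaling $\pi:\V_T(\R)\to\V_1(\R)$, and one asks for the distribution of $\pi(\V_T(\Z))$, jointly with the reduction modulo $q$.

\subsection{On the work of Bersudsky and Shapira}
The main results of \cite{BS} (Theorems 3.7 and 3.8 there) give equidistribution for $d\ge4$ under the following assumptions.
\begin{enumerate}
\item The stabilizer of $v$ in $\SO_Q(\R)$ is compact.
\item Its stabilizer in $\SO_Q(\Q_{p_0})$ is non-compact for a fixed odd prime $p_0$. This restricts $T$ when $d=4,5$.
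\item The modulus $q$ is coprime to $2T\operatorname{disc}(Q)$.
\end{enumerate}
The proof rests on measure classification and gives no rate.

Our main result, Theorem \ref{main}, needs none of these assumptions and saves a factor $T^{-\delta_d}$, where
\begin{equation}\label{delta}
\delta_d>0\quad\text{and}\quad\delta_d\ge\frac12-\frac Cd\qquad(d\ge4).
\end{equation}
In particular, one positive exponent works in all dimensions. By Theorem \ref{sharp}, the best exponent tends to exactly $\frac12$ as $d\to\infty$.

\subsubsection{Some historical context and subsequent works}
Aka, Einsiedler and Shapira \cite{AESgrids} treated orthogonal grids for sums of $d\ge4$ squares, with a congruence condition for $d=4,5$. The closest effective result is due to Einsiedler, R\"uhr and Wirth \cite{ERW}. They removed that condition and obtained an unspecified power saving for sums of four and five squares, for the shapes of the lattices but not for the grids. Subspaces of higher dimension are studied in \cite{AMW}. For the rather different case $d=3$ see \cite{AES3,Kh,BBR}.

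The general effective theorems on adelic periods assume that the ambient group is semisimple, and either that the acting group is maximal \cite{EMMV} or that the ambient space is compact \cite{ELMW}. None of this holds here. We do apply \cite{EMMV} to two factors of our space. The second inequality in \eqref{delta} comes from a different method, which uses no unipotent dynamics.

\subsubsection{A result on orthogonal lattices}
The following is a special case of Theorem \ref{main}. The shape of $\Lambda_v$ is its class up to rotation and scaling.

\begin{thm}
Let $d\ge4$ and $w\in C_c^\infty(\R^d\smallsetminus0)$. Let $\phi$ be a smooth rotation invariant function on $\SL_{d-1}(\R)/\SL_{d-1}(\Z)$ of mean zero, bounded together with its derivatives. Then, for $Q$ of any signature and for all $T\ge1$,
\[
\sum_{v\in\Z^d_{\rm prim},\ Q(v)=T}w(v/\sqrt T)\,\phi(\operatorname{shape}\Lambda_v)\ll T^{d/2-1-\delta_d}.
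\]
\end{thm}

\begin{rem*}
The proof gives $C=3500$, which we have not optimized. For small $d$ we do not compute $\delta_d$. We do not determine the best exponent in any fixed dimension, and we do not treat $d=3$.
\end{rem*}

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{conv} fixes notation, and Section \ref{results} states the main results.
\item Section \ref{mixing} shows that in large dimension, bounded smooth functions on the space of lattices mix under a certain singular flow at almost twice the rate given by the spectral gap.
\item Section \ref{circle} proves the second inequality in \eqref{delta} by the circle method. The major arcs use Section \ref{mixing}.
\item Sections \ref{orbits} and \ref{dyn} prove the first inequality in \eqref{delta}. They are independent of Sections \ref{mixing} and \ref{circle}.
\item Section \ref{lower} proves Theorem \ref{sharp}.
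\end{itemize}

\section{Some conventions, standing assumptions and basic facts}\label{conv}

\subsection*{Standing Assumption}
\emph{Throughout, $d\ge4$ and $Q(x)=x^tMx$, where $M$ is a symmetric integral matrix with $\det M\ne0$. The level $T$ is a positive integer.}

\medskip
Negative levels are covered by passing to $-Q$. We write $Q(x,y)=x^tMy$, $e(t)=e^{2\pi it}$, $G=\SL_d(\R)$, and
\[
n=d-1,\qquad X=\sqrt T,\qquad Y=X^{1/n}.
\]
Our objects are the images of those of \cite{BS} under $g\mapsto g^{-t}$, and our reference level is $1$.

Let $\bP\le\SL_d$ be the stabilizer of $e_d$. We put
\[
(m,u)=\begin{pmatrix}m&0\\u&1\end{pmatrix}\in\bP,\qquad
\nu(z)=\begin{pmatrix}I_n&z\\0&1\end{pmatrix},\qquad
a_t=\begin{pmatrix}t^{-1/n}I_n&0\\0&t\end{pmatrix},
\]
and identify $\SL_n$ with $\{(m,0)\}$. Then
\begin{equation}\label{conj}
a_t^{-1}\nu(z)a_t=\nu(t^{d/n}z),\qquad a_t^{-1}(m,u)a_t=(m,t^{-d/n}u).
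\end{equation}
Every $g\in G$ with $g_{dd}>0$ is uniquely $\nu(z)a_t\eta$ with $\eta\in\bP(\R)$, and then $ge_d=t(z,1)$. Let $\Gamma(q)$, $\Gamma_P(q)$ and $\Gamma_n(q)$ be the principal congruence subgroups of $\SL_d(\Z)$, $\bP(\Z)$ and $\SL_n(\Z)$.

For $Q(v)>0$ let $\sigma_v\in G$ multiply $v$ by $Q(v)^{-1/2}$, and its $Q$-orthogonal complement by $Q(v)^{1/2n}$. The rescaling is
\[
\pi(g)=\sigma_{ge_d}\,g\in\V_1(\R).
\]
It commutes with $\SO_Q(\R)$ on the left and with $\bP(\R)$ on the right.

Our test functions live on $\mathcal Y_q=G/\Gamma_P(q)$, which fibers over $\R^d\smallsetminus0$ by $g\mapsto ge_d$. Derivatives and $C^k$ norms on homogeneous spaces refer to the left action. The fiber average of $\phi$ is
\[
\bar\phi(ge_d)=\int_{\bP(\R)/\Gamma_P(q)}\phi(g\eta)\,d\eta,
\]
where $d\eta$ is the invariant probability measure. A point $g\in\mathcal Y_q$ determines the rank $n$ lattice $\Lambda(g)=\{x\in g^{-t}\Z^d\mid x\cdot ge_d=0\}$, and
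\begin{equation}\label{latt}
\Lambda(\pi(g))=Y^{-1}\Lambda_{ge_d}\qquad(g\in\V_T(\Z)).
\end{equation}

\section{Statistics of $\V_T(\Z)$ as $T\to\infty$}\label{results}

Let $q\ge1$ and $\bar g\in\SL_d(\Z/q)$. Each primitive $v\equiv\bar ge_d$ is the last column of exactly one coset $g\Gamma_P(q)$ of integral matrices with $g\equiv\bar g$. We consider
\[
\mathcal E_T(\phi)=\sum_{\substack{g\in\V_T(\Z)/\Gamma_P(q)\\ g\equiv\bar g\ (q)}}\phi(\pi(g))\ -\sum_{\substack{v\in\Z^d_{\rm prim},\ Q(v)=T\\ v\equiv\bar ge_d\ (q)}}\bar\phi(v/\sqrt T).
\]

\begin{thm}\label{main}
For every $d\ge4$ there are $k=k(d)$ and $\delta_d>0$, with $\delta_d\ge\frac12-\frac{3500}d$, such that the following holds for all $Q$, $q$ and $\bar g$. If $\phi\in C^k(\mathcal Y_q)$ is supported above a compact set $B\subset\R^d\smallsetminus0$, then
\[
|\mathcal E_T(\phi)|\ll_{Q,q,B}\|\phi\|_{C^k}\,T^{d/2-1-\delta_d}\qquad\text{for all }T\ge1.
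\]
\end{thm}

The sum over $v$ is classical. For $w\in C_c^\infty(\R^d\smallsetminus0)$, Kloosterman's form of the circle method and M\"obius inversion give
\begin{equation}\label{HL}
\sum_vw(v/\sqrt T)=\mathfrak S\,T^{d/2-1}\int_{Q=1}w\,\frac{dv}{dQ}+O(T^{(d-1)/4+\eps}).
\end{equation}
See \cite[Theorem 4]{HB}, and \cite{Ma,Sa} for congruence conditions. Here $\mathfrak S$ is the product of the local densities of primitive solutions with $v\equiv\bar ge_d$. It is $O(T^\eps)$, and it is $\gg T^{-\eps}$ if such solutions exist over every $\Z_p$.

Let $\mu_\V$ be the measure on $\V_1(\R)$ obtained by integrating the Haar measures on the fibers against $dv/dQ$, where $\bP(\Z)$ has covolume one. Summing a test function over $\Gamma_P(q)$, we obtain the following.

\begin{cor}
Let $f\in C_c^\infty(\V_1(\R))$ and $\delta<\min(\delta_d,\frac{d-3}4)$. For every $T$ with $\mathfrak S\neq0$,
\[
\frac{|\bP(\Z/q)|}{\mathfrak S\,T^{d/2-1}}\sum_{g\in\V_T(\Z),\ g\equiv\bar g\ (q)}f(\pi(g))=\mu_\V(f)+O(T^{-\delta}).
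\]
\end{cor}

If $q$ is coprime to $2\det M$, then $\mathfrak S$ is the same for all $\bar g\in\V_T(\Z/q)$, so the residues are uniformly distributed. In \cite{BS} the count is normalized by the number of $\SO_Q(\Z)$-orbits. We use $\mathfrak S\,T^{d/2-1}$ because it also suits non-compact stabilizers.

\begin{thm}\label{sharp}
Let $q=1$.
\begin{enumerate}
\item If $Q$ takes positive values, the estimate of Theorem \ref{main} fails for every exponent larger than $\frac12$.
\item If $Q$ is positive definite, $d\ge6$ and $\delta>\frac12+\frac1{4(d-1)}$, then there is $\phi\in C_c^\infty(\mathcal Y_1)$ with $\mathcal E_T(\phi)\ne O(T^{d/2-1-\delta})$.
\end{enumerate}
\end{thm}

\subsection{A reduction}
In proving Theorem \ref{main} we may assume that $T$ is large, that $\|\phi\|_{C^k}\le1$ and, after subtracting $\bar\phi$, that $\bar\phi=0$. A substitution $g\mapsto\gamma g$ with $\gamma\in\SL_d(\Z)$ replaces $Q$ by an equivalent form, so we may assume that $\bar g=I$. Using a partition of unity and a further $\gamma\in\Gamma(q)$, we may assume that $B\subset\{v_d>0\}$. Implied constants may depend on $Q,q,B$.

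\section{Mixing beyond the spectral gap}\label{mixing}

In this section $d\ge6$, and $X=Y^n$ with any real $Y\ge2$. Let $\mathbb X=\SL_d(\A)/\SL_d(\Q)$, with its invariant probability measure. Functions on $G/\Gamma(N)$ are regarded as functions on $\mathbb X$. Fix a basis of $\mathfrak{sl}_d$ containing a basis of $\mathfrak{sl}_n$.

\begin{defn}
Let $q\mid N$ and $R\ge1$. A function $\Psi$ on $G/\Gamma(N)\Gamma_n(q)$ is \emph{$(N,R)$-regular} if $|Z_1\cdots Z_l\Psi|\le R^j$ for all $0\le l\le2d$ and all basis elements $Z_1,\dots,Z_l$, where $j$ is the number of them outside $\mathfrak{sl}_n$.
\end{defn}

\begin{prop}\label{mix}
If $\Psi_1,\Psi_2$ are $(N,R)$-regular, then
\[
\langle a_X\Psi_1,\Psi_2\rangle=\int\Psi_1\int\overline{\Psi_2}+O\big(X^{-1}(NRY)^9\big).
\]
\end{prop}

The spectral gap alone gives about $X^{-1/2}$. It will matter that the exponent $9$ does not depend on $d$.

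\subsection{Siegel transforms}
Let $\mathsf h(g)$ be the number of points of $g\Z^d$ in the unit ball. It changes by a bounded factor under bounded left translations, and it lies in $L^r$ for all $r<d$ \cite[Section 3]{EMM}. We use the mean value formula of Siegel, Rogers and Weil \cite{Ro,We}: for $l<d$ and $F\in L^1((\A^d)^l)$,
\begin{equation}\label{SW}
\int_{\mathbb X}\ \sum_{v_1,\dots,v_l\in\Q^d\text{ independent}}F(gv_1,\dots,gv_l)\,dg=\int F.
\end{equation}

For $j=1,2$, the $\SL_d(\A)$-orbit of $(e_{d-j+1},\dots,e_d)$ is conull in $(\A^d)^j$. Let $\cM_j$ be its quotient by $\GL_j(\Q)$. Thus $\cM_1=((\R^d\smallsetminus0)\times\widehat\Z^d_{\rm prim})/\pm1$. For $F\in C_c(\cM_j)$ put $\theta_jF(g)=\sum_WF(gW)$, where $W$ runs over the $j$-dimensional subspaces of $\Q^d$. This function is $O(\mathsf h^j)$, hence square integrable.

Let $F\in C_c(\cM_2)$ and $F'\in C_c(\cM_1)$. Let $F_1(x)$ be the integral of $F(x,y)$ over $y\in(\A^d/\Q x)/\Q^\times$. Sorting pairs of subspaces by the dimension of their intersection and using \eqref{SW}, we get
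\begin{gather*}
\|\theta_1F'\|^2=\Big|\int F'\Big|^2+\|F'\|^2,\qquad
\langle\theta_2F,\theta_1F'\rangle=\int F\int\overline{F'}+\langle F_1,F'\rangle,\\
\|\theta_2F\|^2=\Big|\int F\Big|^2+\|F_1\|^2+\|F\|^2.
\end{gather*}
So $F'\mapsto\theta_1F'-\int F'$ extends to an equivariant isometry of $L^2(\cM_1)$ onto a subspace $V_1$. Write $L^2(\mathbb X)=\mathbb C\oplus V_1\oplus V$. The same identities show that $\theta_2$, followed by the projection to $V$, extends to an equivariant isometry $L^2(\cM_2)\to V$.

The adjoint of the first isometry is
\[
\Psi^\vee(ge_d)=\int_{\bP(\A)/\bP(\Q)}\Psi(g\eta)\,d\eta-\int\Psi.
\]
It commutes with left derivatives, and $|\Psi^\vee|\le2\|\Psi\|_\infty$. If $\Psi^V$ denotes the projection of $\Psi$ to $V$, then
\begin{equation}\label{split}
\langle a_X\Psi_1,\Psi_2\rangle=\int\Psi_1\int\overline{\Psi_2}+\langle a_X\Psi_1^\vee,\Psi_2^\vee\rangle+\langle a_X\Psi_1^V,\Psi_2^V\rangle.
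\end{equation}

\subsection{The space $V$}
We use Howe's notion of rank \cite{Ho}. Let $\mathsf N\le G$ be the abelian group whose Lie algebra is spanned by the matrix units $E_{1l},E_{2l}$, $3\le l\le d$. Its characters are real $2\times(d-2)$ matrices. For a unitary representation $\mathcal H$ of $G$, let $\mathcal H_{\le1}$ be the spectral subspace of $\mathsf N$ belonging to the matrices of rank at most one.

\begin{lem}\label{rank}
We have $V_{\le1}=0$.
\end{lem}
\begin{proof}
We first show that $\mathcal H_{\le1}$ is always $G$-invariant. Let $E$ be the set of rank two matrices whose minor in the columns $3,4$ vanishes. The group $\SO(d-2)$ normalizes $\mathsf N$, and a given matrix lies in $kE$ only for a null set of $k\in\SO(d-2)$. By Fubini's theorem the spectral projection of $kE$ vanishes for almost every $k$, and hence so does that of $E$. Thus $\mathcal H_{\le1}$ is the spectral subspace $\{\det=0\}$ of the group generated by $E_{13},E_{14},E_{23},E_{24}$. The same argument applies to the group generated by the $E_{i3},E_{i4}$ with $i\ne3,4$. So $\mathcal H_{\le1}$ is invariant under the normalizer of this group and under that of $\mathsf N$. These are distinct maximal parabolic subgroups, and they generate $G$.

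Next, $L^2(\cM_2)_{\le1}=0$. Indeed, split the real component of a point of $\cM_2$ into its upper $2\times2$ block $x'$ and its lower block $x''$. Then $b\in\mathsf N$ acts by $x'\mapsto x'+bx''$, and a fundamental domain can be chosen with no condition on $x'$. After a Fourier transform in $x'$, the action is by the character $b\mapsto e(\operatorname{tr}(\xi bx''))$, which has rank two for almost all $(\xi,x'')$.

Now let $\Psi\in V_{\le1}$ be a smooth vector of finite level. Such vectors are dense in $V_{\le1}$. By the last paragraph, $\Psi$ is orthogonal to all $\theta_2F$. So if $\mathbf H$ is the pointwise stabilizer of $e_n$ and $e_d$, then
\begin{equation}\label{van}
\int_{\mathbf H(\A)/\mathbf H(\Q)}\Psi(gh)\,dh=0\quad\text{for almost every }g.
\end{equation}
Let $\chi$ be a non-trivial character of $\A/\Q$, and put
\[
c(g)=\int_{(\A/\Q)^n}\Psi(g(1,u))\,\overline{\chi(u_n)}\,du.
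\]
All $G$-conjugates of $E_{13}E_{24}-E_{14}E_{23}$ annihilate $\Psi$, and hence $c$, as left derivatives. Since this family is closed under conjugation, they also annihilate $c$ as right derivatives. Apply this to $E_{ij}E_{dn}-E_{in}E_{dj}$ for distinct $i,j<n$. On the right, $E_{dj}$ kills $c$ and $E_{dn}$ multiplies it by a non-zero constant. Therefore $E_{ij}$ kills $c$.

So $c$ is right invariant under $\SL_{d-2}(\R)$. It is also right invariant under $\mathbf H(\Q)$. The normal closure of $\SL_{d-2}(\R)$ in $\mathbf H(\R)$ is everything, so by strong approximation $c$ is right invariant under $\mathbf H(\A)$. Averaging $c$ over $\mathbf H(\A)/\mathbf H(\Q)$ and using \eqref{van}, we get $c=0$.

All non-trivial characters of $(\A/\Q)^n$ are conjugate under $\SL_n(\Q)$. Hence $\Psi$ is right invariant under all $(1,u)$, $u\in\A^n$, as well as under $\SL_d(\Q)$. So $\Psi$ is constant, and $\Psi=0$.
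\end{proof}

\begin{lem}\label{decay}
If $\Psi_1,\Psi_2$ are $(N,R)$-regular, then $\langle a_X\Psi_1^V,\Psi_2^V\rangle\ll R^4Y^{-d}\log Y$.
\end{lem}
\begin{proof}
By Lemma \ref{rank}, passing to row spaces turns the spectral measure of $\mathsf N$ on $V$ into a projection valued measure $E\mapsto P_E$ on the Grassmannian of planes in $\R^{d-2}$. A plane not containing $e_d$ is the graph of a linear form over a plane in $\{x_d=0\}$. Let $s$ be the norm of that form, and put $s=\infty$ for the other planes. By \eqref{conj}, $a_X$ multiplies $s$ by $Y^{\pm d}$.

The submanifolds $\{s=0\}$ and $\{s=\infty\}$ have codimensions $2$ and $d-4\ge2$. The sets $\{s\le\eps\}$ and $\{s\ge1/\eps\}$ lie in their $O(\eps)$-neighborhoods. For small $\eps$, cut these sets into $O(1)$ pieces $E$. For each piece choose $Z_1,Z_2\in\mathfrak{so}(d-2)$ whose vector fields are independent modulo the tangent space of the submanifold near that piece, and put $k_t=\exp(t_1Z_1+t_2Z_2)$ for $t$ in a small fixed disc. A given plane lies in $k_tE$ for a set of $t$ of area $O(\eps^2)$. The two dimensional Sobolev inequality for $t\mapsto P_Ek_t^{-1}\Psi_i^V$ gives
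\[
\|P_E\Psi_i^V\|^2\ll\sum_{\deg D\le2}\int\|P_{k_tE}D\Psi_i^V\|^2\,dt\ll\eps^2R^4,
\]
where $D$ runs over monomials in the basis. Splitting $s$ into dyadic ranges, we bound the matrix coefficient by a constant times
\[
R^4\sum_{j\in\Z}\min(2^j,2^{-j})\min(2^jY^d,2^{-j}Y^{-d})\ll R^4Y^{-d}\log Y.\qedhere
\]
\end{proof}

\subsection{The space $V_1$}
Here we use the boundedness of the functions. Write $x=(x',x_d)\in\R^d$ and $y\in\widehat\Z^d_{\rm prim}$.

\begin{lem}\label{vee}
Let $\Psi$ be $(N,R)$-regular.
\begin{enumerate}
\item If $|x|\ge1$, then $|\Psi^\vee(x,y)|\ll N^dR^{2d}|x|^{-n}$.
\item If $|x'|\ge1\ge|x_d|$, then $\int|\Psi^\vee(x,y)|\,dy\ll N^2R^2|x'|^{-n}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varphi\in C_c(\R^d\smallsetminus0)$ be supported in $|x|\ll Z$, where $Z\ge1$. Let $b(y)=\sum_j\hat b(j)e(j\cdot y/N)$ be a function on $(\Z/N)^d$. We claim that for every bounded $\Psi$,
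\begin{equation}\label{dual}
\Big|\iint\Psi^\vee(x,y)\varphi(x)b(y)\,dx\,dy\Big|\ll Z\,\|\Psi\|_\infty\|\hat\varphi\|_1\|\hat b\|_1.
\end{equation}
Represent points of $\mathbb X$ by $(g,k)\in G\times\SL_d(\widehat\Z)$. By M\"obius inversion, the left side is at most
\[
\|\Psi\|_\infty\sum_{l\ge1}\Big\|\Theta_l-\int\Theta_l\Big\|_1,\qquad\Theta_l(g,k)=\sum_{w\in\Z^d}\varphi(lgw)\,b(lkw).
\]
By \eqref{SW}, the $l$-th term is $\ll(Z/l)^d\|\hat\varphi\|_1\|\hat b\|_1$. Alternatively, expand $b$ and apply Poisson summation in $w$. The zero frequency contributes a constant. By \eqref{SW} for the dual lattice, the other frequencies have total $L^1$ norm at most $\|\hat\varphi\|_1\|\hat b\|_1$. Since $\sum_l\min(1,(Z/l)^d)\ll Z$, the claim follows.

On $\R$ we can write $\delta_0=\psi_0+\psi_1''$, where $\psi_0,\psi_1$ have small support and integrable Fourier transforms. For this take $\psi_1$ to be a smooth truncation of $|t|/2$. Using the identity in each variable, we get
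\[
\Psi^\vee(x,y)=Z^{-d}\sum_{\iota\in\{0,1\}^d}\int\prod_i\psi_{\iota_i}\Big(\frac{\xi_i-x_i}Z\Big)\cdot\prod_i(Z\partial_i)^{2\iota_i}\Psi^\vee(\xi,y)\,d\xi .
\]
Take $Z=|x|$. On the domain of integration each $Z\partial_i$ is a combination of vector fields from $\mathfrak{sl}_d$, with coefficients that are smooth in $\xi/Z$. In case (2), the fields from $\mathfrak{sl}_n$ suffice for $i\le n$. Applying \eqref{dual} to the derivatives of $\Psi$ gives
\[
\Big|\int\Psi^\vee(x,y)b(y)\,dy\Big|\ll R^j|x|^{-n}\|\hat b\|_1,
\]
with $j=2d$ in case (1) and $j=2$ in case (2).

For (1), let $b$ be the indicator of a residue class, so that $\|\hat b\|_1=1$. For (2), let $\bar b$ be the phase of $\Psi^\vee(x,\cdot)$, which is invariant under $\Gamma_n(q)$. An orbit of $\Gamma_n(q)$ in $(\Z/N)^d$ is determined by $y_d$, by $r=\gcd(y',N)$, and by $y'/r$ modulo $\gcd(q,N/r)$. So there are $O(N\tau(N))$ orbits, where $\tau$ is the divisor function. By M\"obius inversion, the indicator of each is a signed sum of at most $\tau(N)$ indicators of cosets of subgroups. Hence $\|\hat b\|_1\ll N^2$.
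\end{proof}

\begin{proof}[Proof of Proposition \ref{mix}]
By \eqref{split} and Lemma \ref{decay} it remains to bound
\[
\iint\Psi_1^\vee(x,y)\,\overline{\Psi_2^\vee((x'/Y,Xx_d),y)}\,dx\,dy.
\]
Put $W=(NR^2Y)^3$. We may assume that $W\le X$, since otherwise the proposition is trivial. By Lemma \ref{vee}(1), the $L^2$ norm of $\Psi_i^\vee$ on $|x|>W$ is $\ll N^dR^{2d}W^{1-d/2}\le X^{-1}$. So we may restrict both functions to $|x|\le W$. The integrand is then supported in $|x'|\le W$, $|x_d|\le W/X$. Since $|\Psi_i^\vee|\le2$, Lemma \ref{vee}(2) bounds the integral by $O(X^{-1}N^2R^2W\log W)$.
\end{proof}

\section{Proof of Theorem \ref{main} in large dimension}\label{circle}

In this section $d\ge1000$. Let $g=\nu(z)a_t\eta$ and $v=ge_d$. Then $\pi(g)=\kappa\eta$, where $\kappa=\sigma_v\nu(z)a_t$. The last column of $\kappa$ is $v/\sqrt{Q(v)}$, and its $i$-th column for $i\le n$ is
\[
(\sqrt{Q(v)}/t)^{1/n}e_i^\perp+Q(v)^{-1/2}t^{-1/n}e_i^\parallel,
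\]
where $e_i=e_i^\perp+e_i^\parallel$ is the $Q$-orthogonal decomposition relative to $v$. So on compact subsets of $\{Q>0\}$, the derivatives of $\kappa$ in $(z,t/X)$ are bounded uniformly in $X$.

Multiply $\phi(\pi(g))$ by a smooth cutoff in $Q(v)/T$ which equals $1$ at $1$, and expand in a Fourier series in $(z,t/X)$. This reduces us to bounding $\int_0^1S(\alpha)e(-\alpha T)\,d\alpha$, where
\[
S(\alpha)=\sum_{\gamma=\nu(z)a_t\eta\,\in\,\Gamma(q)/\Gamma_P(q)}w(\gamma e_d/X)\,\varphi(\eta)\,e(\alpha Q(\gamma e_d)).
\]
Here $w$ is supported in a fixed compact subset of $\{v_d>0\}$, and $\varphi$ is a function of mean zero on $\bP(\R)/\Gamma_P(q)$. Both have as many bounded derivatives as we need, provided that $k$ is large.

Put $\cL=X^{300/d}$. The major arcs consist of the $\alpha$ with $|\alpha-r'/r|\le\cL/(rX^2)$ for some integers $r'$ and $1\le r\le\cL$. Their measure is $O(\cL^2X^{-2})$. We will prove that
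\begin{equation}\label{arcs}
S(\alpha)\ll X^{d-1}\cL^{20}Y^{11}\ \text{ on the major arcs},\qquad S(\alpha)\ll X^{d-3}\ \text{ elsewhere}.
\end{equation}
This gives $\mathcal E_T(\phi)\ll X^{d-3+7000/d}$, which is Theorem \ref{main} with the exponent $\frac12-\frac{3500}d$. Fix $\chi\in C_c^\infty(\R^n)$ with integral one.

\subsection{The major arcs}
We use Margulis's thickening argument, arranged so that the loss in the modulus is independent of $d$. Let $\alpha=r'/r+\beta$, $N=qr$, $X'=X/N$ and $b(v)=e(r'Q(v)/r)$.

Choose $\psi_0,\omega_0\in C_c^\infty(\R_{>0})$ such that $\omega(t)=\int\psi_0(s)\omega_0(st)\,ds/s$ equals $1$ whenever $t(z,1)$ is in the support of $w$. By Mellin inversion in $t$,
\[
w(v/X)e(\beta Q(v))=\omega(t/X)\int_\R(1+|\tau|/\cL)^{-11}b_\tau(z)(t/X)^{i\tau}\,d\tau,\qquad v=t(z,1),
\]
where $b_\tau$ has bounded support and its derivatives of order $j$ are $O(\cL^j)$.

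A parametrix for a high power of the Laplacian of $\SL_n(\R)$ writes $\varphi$ as a sum of two functions of the form $\int\psi_1(m)\varphi_1(m\eta)\,dm$. Here $\psi_1\in C_c^{2d}(\SL_n(\R))$ is fixed, and $\varphi_1$ is $\varphi$ or a derivative of it. So we may assume that $\varphi$ has this form. With $R=\cL+|\tau|$, it suffices to prove that
\begin{equation}\label{Stau}
S_\tau:=\sum_\gamma b(\gamma e_d)\,b_\tau(z)\,(t/X)^{i\tau}\omega(t/X)\,\varphi(\eta)\ll X^{d-1}N^{10}R^9Y^{11}.
\end{equation}

Let $\Gamma=\{\gamma\in\Gamma(q)\mid\gamma e_d\equiv e_d\ (N)\}$. Its covolume for a fixed Haar measure is $O(N^d)$. Define $\Phi$ on $\mathcal Y_q$ by
\[
\Phi(\nu(z)a_t\eta)=\chi(z)\,(t/N)^{i\tau}\omega_0(t/N)\,\varphi_1(\eta).
\]
Define $\psi$ on $G$, in the coordinates $h=a_s\,m\,(1,u)\,\nu(-z_0)$, by
\[
\psi(h)\,dh=s^{-d-i\tau}\psi_0(s)\psi_1(m)\chi(u)b_\tau(z_0)\,\frac{ds}s\,dm\,du\,dz_0 .
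\]
Finally, define functions on $G/\Gamma$ by
\[
\Psi_1(g)=\sum_{\gamma\in\Gamma/\Gamma_P(q)}\Phi(g\gamma),\qquad\Psi_2(g)=\sum_{\gamma\in\Gamma(q)}\psi(g\gamma^{-1})\,b(\gamma e_d).
\]
Unfolding gives
\[
\int_{G/\Gamma}\Psi_1(a_{X'}^{-1}g)\Psi_2(g)\,dg=\sum_{\gamma\in\Gamma(q)/\Gamma_P(q)}b(\gamma e_d)\int_G\psi(h)\Phi(a_{X'}^{-1}h\gamma)\,dh.
\]
For $\gamma=\nu(z)a_t\eta$ we have, by \eqref{conj},
\[
a_{X'}^{-1}h\gamma=a_s\,m\,(1,X'^{-d/n}u)\,\nu(X'^{d/n}(z-z_0))\,a_{t/X'}\,\eta .
\]
So $O(X^d)$ cosets $\gamma$ contribute, and for each of them $z_0$ is confined to a ball about $z$ of volume $O(X'^{-d})$. Deleting the factor $(1,X'^{-d/n}u)$ and replacing $b_\tau(z_0)$ by $b_\tau(z)$ changes the integrand by $O(R/X')$. The integrals over $z_0,u,m,s$ can then be evaluated, and we find that
\begin{equation}\label{thick}
S_\tau=X'^d\int_{G/\Gamma}\Psi_1(a_{X'}^{-1}g)\Psi_2(g)\,dg+O(X^{d-1}NR).
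\end{equation}

Left multiplication by $\SL_n(\R)$ preserves the coordinate $t$ of $\Phi$ and the coordinates $s,z_0$ of $\psi$. So derivatives along $\mathfrak{sl}_n$ cost $O(1)$, while the others cost $O(R)$. It follows that $\Psi_2$ is $O(1)$ times an $(N,R)$-regular function.

The vectors $g\gamma e_d$ which contribute to $\Psi_1(g)$ have length $O(N)$ and lie in one coset of $Ng\Z^d$. So there are $O(\mathsf h(g))$ of them. Multiply $\Psi_1$ by a cutoff with bounded derivatives which equals $1$ on $\{\mathsf h\le Y^2\}$ and is supported in $\{\mathsf h\ll Y^2\}$. The result is $O(Y^2)$ times an $(N,R)$-regular function. Since $\mathsf h\in L^{d-1}$, it differs from $\Psi_1$ by $O(X^{-1})$ in $L^1(\mathbb X)$. Moreover $\int\Psi_1=0$, because $\varphi_1$ has mean zero.

By Proposition \ref{mix}, the integral in \eqref{thick} is therefore $\ll N^dY^2X'^{-1}(NRY)^9$. This proves \eqref{Stau}, and the first bound in \eqref{arcs} follows by integrating over $\tau$.

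\subsection{The minor arcs}
We create a bilinear form by factoring the matrices $\gamma$. This device was used in the circle method by Bourgain and Kontorovich \cite{BK}. Here it works because all small caps of directions look alike after rescaling, so that Cauchy's inequality removes $\varphi$ altogether. Put
\[
Y_1=X^{100/d^2},\qquad X_1=Y_1^n,\qquad R=Y_1^d=X^{100/d},\qquad X_2=X/X_1.
\]

\subsubsection{The bilinear form}
Let $\Phi(\nu(z)a_t\eta)=\chi(z)\omega(t/X_2)\varphi(\eta)$ and $g_z=a_{X_1}^{-1}\nu(-z)$. By \eqref{conj},
\[
S(\alpha)=R^n\int_U\sum_\gamma\Phi(g_z\gamma)\,w(\gamma e_d/X)\,e(\alpha Q(\gamma e_d))\,dz
\]
for a fixed bounded set $U\subset\R^n$. By reduction theory we may write, measurably in $z$,
\[
g_z=\kappa_z\,\mathsf t\,\gamma_z,\qquad\gamma_z\in\SL_d(\Z),\qquad\mathsf t=\diag(t_1,\dots,t_d)\in G,
\]
where $\kappa_z$ lies in a fixed compact set and $t_1\ge\dots\ge t_d$ are powers of $2$. We have $X_1^{-1}\ll t_i\ll Y_1$. Partition $U$ into $O((\log X)^d)$ sets $E$ on which $\mathsf t$ and $\gamma_z\bmod q$ are constant, and let $S_E$ be the contribution of one of them.

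Substitute $\gamma'=\gamma_z\gamma$, which runs over a set independent of $z\in E$, and put $y=\gamma'e_d$. The weight becomes the value at $\kappa=\kappa_z$ of
\[
\Phi(\kappa\mathsf t\gamma')\,w\big(\nu(z)(X_1^{-1}a_{X_1})\,\kappa\,\mathsf ty/X_2\big).
\]
This vanishes unless $|\mathsf ty|\ll X_2$, and its derivatives in $(\kappa,z)$ are bounded uniformly in $\gamma'$. A Fourier expansion in local coordinates for $(\kappa,z)$ separates the variables, and gives
\[
S_E\ll R^n\sup_{|c|\le1}\ \sum_{y\in\mathcal B}\Big|\int_Ec(z)\,e(\alpha Q(\gamma_z^{-1}y))\,dz\Big|.
\]
Here $\mathcal B\subset\Z^d$ is a box with sides $\asymp X_2/t_i\gg X/R$. We take it to be a disjoint union of cubes of side $H=\lfloor X/R\rfloor$. Since $R^n|\mathcal B|\asymp X^d$, Cauchy's inequality gives
\begin{equation}\label{CS}
X^{-2d}|S_E|^2\ll\int_E\int_E\Big|\frac1{|\mathcal B|}\sum_{y\in\mathcal B}e(\alpha\,y^tD_{z,z'}y)\Big|\,dz\,dz',
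\end{equation}
where $D_{z,z'}=\gamma_z^{-t}M\gamma_z^{-1}-\gamma_{z'}^{-t}M\gamma_{z'}^{-1}$. This is an integral matrix with entries $O(R^2)$. Let $j=\lfloor d/4\rfloor$.

\subsubsection{Pairs of large rank}
Suppose that $D_{z,z'}$ has rank $\varrho\ge j$. It has an invertible principal submatrix $D_0$ of size $\varrho$. Fix the other variables, and restrict to a cube of side $H$. By Dirichlet's theorem, $|\alpha-r'/r|\le r^{-2}$ for a reduced fraction with $\cL<r\le X^2/\cL$. By Weyl differencing and the injectivity of $h\mapsto2D_0h$, the square of the absolute value of the normalized sum is
\[
\ll\Big(H^{-2}\sum_{|l|\ll R^2H}\min(H,\|\alpha l\|^{-1})\Big)^\varrho
\ll\Big(H^{-2}\Big(\frac{R^2H}r+1\Big)(H+r)\log X\Big)^\varrho
\ll\Big(\frac{R^2\log X}{\cL}\Big)^\varrho.
\]
Since $R^2/\cL=X^{-100/d}$ and $\varrho\ge d/5$, these pairs contribute $O(X^{-9})$ to \eqref{CS}.

\subsubsection{Pairs of small rank}
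Put $s_i=Y_1/t_i$, so that $1\ll s_1\le\dots\le s_d$ and $\prod s_i=R$. The rows $x_i$ of $\gamma_z=\mathsf t^{-1}\kappa_z^{-1}g_z$ satisfy
\begin{equation}\label{rows}
|x_i|\ll s_i,\qquad|x_i\cdot(z,1)|\ll s_i/R.
\end{equation}

Suppose first that $s_j\le Y_1^{1/2}$. For given independent integral $x_1,\dots,x_j$ we have $|x_1\wedge\dots\wedge x_j|\ge1$. Passing to the cone over $U\times\{1\}$, we see that the $z\in U$ satisfying \eqref{rows} for $i\le j$ have measure $\ll\prod_{i\le j}s_i/R$. Hence
\[
|E|\ll\prod_{i\le j}s_i^{d+1}/R\le Y_1^{-jn/2}\le X^{-9}.
\]

Now suppose that $s_j>Y_1^{1/2}$, and fix $z'$. For invertible matrices $A,A'$, the ranks of $A-A'$ and $A^{-1}-A'^{-1}$ agree. So $D_{z,z'}$ has the same rank as $\gamma_zM^{-1}\gamma_z^t-\gamma_{z'}M^{-1}\gamma_{z'}^t$. Let $\mathsf x$ consist of the last $d-j$ rows of $\gamma_z$. On matrices of full rank, $\mathsf x\mapsto\mathsf xM^{-1}\mathsf x^t$ is a submersion to the symmetric matrices. Therefore the condition $\operatorname{rank}D_{z,z'}<j$ confines $\mathsf x$ to a variety of bounded degree and of codimension at least $\binom{d-2j+1}2\ge d^2/8$.

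Such a variety contains a proportion $O(Y_1^{-d^2/16})$ of the integral points of any cube of side $Y_1^{1/2}$. So by \eqref{rows} there are $O(R^dY_1^{-d^2/16})$ possible matrices $\gamma_z$. Each arises from a set of $z$ of measure $O(R^{-n})$, because $g_zg_{z''}^{-1}=\nu(R(z''-z))$ is bounded when $\gamma_z=\gamma_{z''}$. The pairs of small rank thus have measure $\ll RY_1^{-d^2/16}\le X^{-6.1}$.

In both cases \eqref{CS} gives $S_E\ll X^{d-3.05}$. Summing over $E$ proves the second bound in \eqref{arcs}.\qed

\section{Equivalence classes of integral points and their orbits}\label{orbits}

We now allow any $d\ge4$. In this section and the next, $c$ denotes positive exponents that may vary from line to line. These, and all exponents written $O(\cdot)$, depend only on $d$. We fix a prime $p\nmid2qT\det M$ with $p\asymp T^{c_0}$, where $c_0=c_0(d)>0$ is sufficiently small. The passage from points to orbits follows \cite{AESgrids,BS}.

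\subsection{The orbits}
Let $\G_1=\operatorname{Spin}_Q$. The group $\G=\G_1\times\bP$ acts on $\V_T$ by $g\cdot(\rho,\eta)=\rho^{-1}g\eta$. Let $K_f=K_1\times K_2\le\G(\A_f)$ consist of the pairs whose components preserve $\widehat\Z^d$ and act trivially modulo $q$. The integral points which we count are partitioned into the classes
\[
\mathcal C=g\cdot\G(\Q)\cap g\cdot K_f.
\]
Fix one class and a point $g$ in it. Put $v=ge_d$ and $u_g=(Q(ge_i,v)/T)_{i\le n}$. The stabilizer $\mathbf L$ of $g$ is isomorphic to $\operatorname{Spin}(v^\perp)$. It consists of the pairs
\begin{equation}\label{stab}
(h,g^{-1}hg)=\big(h,(m_h,\,u_g-u_gm_h)\big),
\end{equation}
where $m_h$ is the matrix of $h$ on $\Q^d/\Q v$ in the basis $ge_1,\dots,ge_n$. Since $(Tu_g,T)=v^tMg$, we have
\begin{equation}\label{gcd}
\gcd(Tu_g,T)\mid\det M.
\end{equation}

There are at most two $\G(\R)$-orbits in $\V_1(\R)$. On each of them fix a point $z_0$ whose first $n$ columns are $Q$-orthogonal to the last. Choose $x_\infty\in\G(\R)$ with $z_0\cdot x_\infty=\pi(g)$. Its $\bP$-component has the form $(*,u_g)$.

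The lattice $v^\perp\cap\Z_p^d$ is unimodular of rank $n\ge3$. So there is $x_p=(1,(*,u_g))\in\G(\Z_p)$ such that the first $n$ columns of $g\cdot x_p^{-1}$ form a basis of it with Gram matrix $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus A'$.

Let $\Omega=\Omega_1\times\Omega_2$ be the quotient of $\G(\A)/\G(\Q)$ by the part of $K_f$ away from $p$. Thus $\Omega_2$ is the quotient of $\bP(\R\times\Q_p)$ by the level $q$ subgroup of $\bP(\Z[1/p])$. Let $\Omega_2'$ be the corresponding quotient of $\SL_n(\R\times\Q_p)$. Let $\mu$ be the image in $\Omega$ of the invariant probability measure on $\mathbf L(\A)/\mathbf L(\Q)$ under $h\mapsto x_\infty x_ph$. It is invariant under
\[
L=x_p\mathbf L(\Q_p)x_p^{-1},
\]
whose $\bP$-component lies in $\SO_A(\Q_p)\le\SL_n(\Q_p)$.

Fix $\psi\ge0$ in $C_c^\infty(\G_1(\R))$ such that $\int\psi(h\rho)\,dh=1$ whenever $\rho^{-1}z_0e_d\in B$. The integral is over the stabilizer of $z_0e_d$, with a fixed Haar measure. Put
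\[
\Phi(\rho,\eta)=\sum_{\gamma\in\G_1(\Q)}\psi(\rho_\infty\gamma)\,1_{K_1}(\rho_f\gamma)\,\phi\big((\rho_\infty\gamma)^{-1}z_0\eta\big),
\]
where $\eta$ is read in $\bP(\Z_p)\backslash\Omega_2=\bP(\R)/\Gamma_P(q)$. This function on $\Omega$ is $\G(\Z_p)$-invariant, has bounded $C^k$ norm, and has mean zero along $\Omega_2$.

Unfold $\mu(\Phi)$ into a sum over $\gamma\in\mathbf L(\Q)\backslash\G(\Q)/\Gamma_P(q)$. The set $\mathbf L(\A_f)\cap K_f\gamma^{-1}$ is empty unless $g\cdot\gamma\in\mathcal C$, and in that case it is a coset of $\mathbf L(\A_f)\cap K_f$. The real integral equals $\phi(\pi(g\cdot\gamma))$. Hence
\begin{equation}\label{unfold}
\sum_{g'\in\mathcal C/\Gamma_P(q)}\phi(\pi(g'))=V_{\mathcal C}\,\mu(\Phi),
\end{equation}
where $V_{\mathcal C}$ is the volume of $\mathbf L(\A)/\mathbf L(\Q)$ for the fixed real Haar measure and the measure giving $\mathbf L(\A_f)\cap K_f$ mass one.

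\subsection{Facts about $\mu$}
A function has \emph{level $p^J$} if it is invariant under the principal congruence subgroup of that level at $p$. The norm $\|\cdot\|_\Lip$ is the sum of the supremum norm and the Lipschitz constant for the left action of the real group.

We use the following theorem \cite[Theorem 1.5]{EMMV}. Let $\mathbf G'$ be a simply connected semisimple $\Q$-group. Consider a translated adelic orbit in $\mathbf G'(\A)/\mathbf G'(\Q)$ of a simply connected semisimple $\Q$-group that maps with finite kernel onto a maximal connected subgroup of $\mathbf G'$. Then its probability measure $\mu'$ satisfies
\[
\Big|\mu'(f)-\int f\Big|\ll\operatorname{vol}^{-c}\mathcal S(f)\qquad(f\in C_c^\infty).
\]
Here $\mathcal S$ is a Sobolev norm with polynomial weights in the level and the height. The number $1/\operatorname{vol}$ is the mass of a fixed bounded neighborhood of the identity, for the Haar measure on the acting group which projects to $\mu'$.

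\begin{lem}\label{factors}
If $f$ is a function of level $p^J$ on $\Omega_1$ or on $\Omega_2'$, then
\[
\mu(f)=\int f+O(p^{O(J)}T^{-c}\|f\|_\Lip).
\]
\end{lem}
\begin{proof}
The images of $\mathbf L$ in $\G_1$ and in $\SL_n$ are maximal. We show that both volumes are $\gg T^{d/2-1-\eps}$. The lemma then follows by smoothing and truncation, since all the measures have mass one.

The Tamagawa number of $\mathbf L$ is $1$, and its Tamagawa measure is the quotient of that of $\G_1$ by $dv/dQ$ \cite{We}. So the first volume is $\asymp T^{d/2-1}\prod_\ell\operatorname{vol}(K_{1,\ell}\,v)$. If $\ell\nmid2qT\det M$, the orbit of $v$ is the whole quadric over $\Z_\ell$, and its volume is $1+O(\ell^{-2})$. If $\ell\mid T$ and $\ell\nmid2q\det M$, then $\SO_Q(\Z_\ell)$ is transitive on the primitive points, and the volume is $\gg1$. At the finitely many other primes the volume is also $\gg1$, because the orbit map is a submersion, uniformly on the compact set of primitive vectors. So the product is $\gg T^{-\eps}$.

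To pass to the second volume, we show that $\mathbf L(\A_f)\cap K_f$ has index $O(T^\eps)$ in the group of $h$ with $m_h\in\SL_n(\widehat\Z)$. By \eqref{stab}, it suffices to count the values of $b'=bm_h$ modulo $T$, where $b=Tu_g$. The matrix $m_h$ preserves the Gram matrix $(Q(ge_i,ge_j))_{i,j\le n}-b^tb/T$. Hence $b_i'b_j'\equiv b_ib_j\pmod T$ for all $i,j$. By \eqref{gcd}, this system has $O(2^{\omega(T)})$ solutions, where $\omega(T)$ is the number of primes dividing $T$.
\end{proof}

Apply \eqref{unfold} to a fixed non-negative function of $ge_d$ which is not identically zero on either component of the quadric. Lemma \ref{factors} and \eqref{HL} give $\sum_{\mathcal C}V_{\mathcal C}\ll T^{d/2-1+\eps}$. So Theorem \ref{main} will follow from
\begin{equation}\label{goal}
\mu(\Phi)\ll p^{-c}.
\end{equation}

We record three more facts. Let $K=\SL_n(\Z_p)$, and write $K[i]$, $L[i]$, $\G[i]$ for the principal congruence subgroups of level $p^i$. In particular $L[0]=L\cap\G(\Z_p)$.

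\smallskip
(a) Let $\hgt(x)$ be the least value of $\|m_\infty\|$ among the representatives $(m,u)$ of the $\Omega_2$-component of $x$ with $m_p\in K$. Lemma \ref{factors} gives $\mu(\hgt>Z)\ll Z^{-c}$ for $Z\le p$.

\smallskip
(b) For even $j$ let $\mathsf a_j\in L$ have image $\diag(p^{-j},p^j,1,\dots,1)$ in $\SO_A$. If $j\ge0$ and $f_1,f_2\in L^2(\mu)$ are $L[J]$-invariant with mean zero, then
\[
|\langle\mathsf a_jf_1,f_2\rangle|\ll p^{O(J+1)-cj}\|f_1\|\|f_2\|.
\]
This is property $(\tau)$ in its uniform form, see \cite[Theorem 1.11]{GMO} and \cite[Section 4]{EMMV}. When $n=4$ and $L$ has two simple factors, the components of $\mathsf a_j$ in them have the same size.

\smallskip
(c) On the support of $\mu$, the coordinate $u$ is a rational vector, embedded diagonally in $(\R\times\Q_p)^n$. The part of its denominator prime to $p$ is at least $T/|\det M|$. Indeed, by \eqref{stab} the $\bP$-component of $x_\infty x_ph$ is $(*,u_g)$ at $\infty$ and $p$. Multiply it by $(\gamma,\lambda)\in\bP(\Q)$ so as to make it integral at all primes $\ell\ne p$. Then $u=u_g\gamma+\lambda$ is congruent to $u_gm_h\gamma$ modulo $\Z_\ell^n$, with $m_h\gamma\in\SL_n(\Z_\ell)$. Now use \eqref{gcd}.

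\section{Proof of Theorem \ref{main} in every dimension}\label{dyn}

\subsection{First step -- additional invariance}
We compare the orbits of two nearby generic points, as in \cite{EMV,EMMV,ERW}. A count of dimensions lets us choose the pair so that it separates in a prescribed direction. Fix $J=5n^2$. For a $p$-adic matrix $s$, let $\|s\|$ be the largest absolute value of an entry of $s$ or $s^{-1}$.

\begin{prop}\label{inv}
If $f$ is a function of level $p^J$ on $\Omega$, and $s\in\SL_n(\Q_p)$ satisfies $\|s\|\le p^J$, then
\[
\mu(f(s\,\cdot))=\mu(f)+O(p^{-J}\|f\|_\Lip).
\]
\end{prop}
\begin{proof}
Let $\|f\|_\Lip\le1$ and $\eps=p^{-J}$. We choose integers $J_1,J_2,i_0,l_0$ in this order, each large in terms of $d$ and the previous ones, and then take $c_0$ small. Let $\mathcal F$ be the family of the functions $f(h\,\cdot)$ with $h\in\G(\Q_p)$ and $\|h\|\le p^{J_1}$. It has at most $p^{J_2}$ members, all of level $p^{J_2}$.

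\emph{Generic points.} Call $x$ generic if
\[
\Big|\int_{L[J_2+3]}f'(\mathsf a_jl\kappa x)\,dl-\mu(f')\Big|\le\eps
\]
for all $f'\in\mathcal F$, all $\kappa\in L[0]$ and all even $j\ge i_0/2$. Here $dl$ is a probability measure. The set of generic points is $L[0]$-invariant. For $\kappa=1$, the function of $x$ inside the absolute value is the projection of $\mathsf a_j^{-1}(f'-\mu(f'))$ to the $L[J_2+3]$-invariant vectors. By (b), its norm in $L^2(\mu)$ is $\ll p^{O(J_2)-cj}$. Only $p^{O(J_2)}$ cosets of $\kappa$ matter. So for large $i_0$, Chebyshev's inequality shows that the generic points have measure at least $3/4$.

\emph{A pair of generic points.} By Lemma \ref{factors}, the image of a fixed compact subset of $\G(\A)/\G(\Q)$ has measure at least $3/4$. So there is $x_0$ such that the generic points $yx_0$, with $y_\infty$ within $\eps$ of the identity and $y_p\in\G[i_0]$, have measure $\gg p^{-O(i_0)}$. Let $\mathfrak s\subset\mathfrak{sl}_n(\Z_p)$ consist of the $A$-self-adjoint matrices. We can write
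\[
y_p=l\cdot(\rho,(\exp S,u)),\qquad l\in L[i_0],\quad S\in p^{i_0}\mathfrak s.
\]
Prescribing $S$ modulo $p^{2l_0}$ confines the $\SL_n$-component of $y_p$ to a $K[2l_0]$-invariant set of Haar measure $O(p^{-2l_0\dim\mathfrak s})$. By Lemma \ref{factors} for $\Omega_2'$, the corresponding points have $\mu$-measure $O(p^{-2l_0\dim\mathfrak s})$. So our generic points realize $\gg p^{2l_0\dim\mathfrak s-O(i_0)}$ classes of $S$ modulo $p^{2l_0}$.

On the other hand, there are $O(p^{(l_0+J_2+4)(\dim\G_1+n)})$ classes of $(\rho,u)$ modulo $p^{l_0+J_2+4}$. For $n\ge3$ we have
\[
2\dim\mathfrak s=n(n+1)-2>\tfrac12n(n+3)=\dim\G_1+n.
\]
So for large $l_0$, two of the points have the same class of $(\rho,u)$ and different classes of $S$. Removing their factors $l$ keeps them generic. We obtain generic points $x$ and $x'=yx$, with $y_\infty$ within $O(\eps)$ of the identity and
\[
y_p=(\rho,(1+p^iN,u)),\qquad i_0\le i<2l_0,\qquad\rho\equiv1,\ u\equiv0\pmod{p^{l_0+J_2+4}}.
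\]
Here $N$ is an integral matrix whose reduction is a non-zero element of $\mathfrak s/p\mathfrak s$.

\emph{The drift.} Modulo $p$, the quadratic form $w^tANw$ is not a multiple of $w^tAw$. Since $p$ is large, it does not vanish on all isotropic lines. The group $L[0]$ is transitive on these lines. So there is $\kappa\in L[0]$ for which
\[
(\kappa N\kappa^{-1})_{12}=(\kappa^{-1}e_2)^tAN(\kappa^{-1}e_2)
\]
is a unit. Take $j$ even with $i\le2j\le i+3$, and put $t=p^{i-2j}(\kappa N\kappa^{-1})_{12}$. Then $1\le|t|_p\le p^3$ and $j\le l_0+1$.

Conjugation by $\mathsf a_j$ expands $E_{12}\in\mathfrak{sl}_n$ by $p^{2j}$, and every other weight space of the Lie algebra of $\G$ by at most $p^j$. Hence for all $l\in L[J_2+3]$,
\[
(\mathsf a_jl\kappa)\,y_p\,(\mathsf a_jl\kappa)^{-1}\in\G[J_2]\,\mathsf u(t),\qquad\mathsf u(t)=1+tE_{12}\in\SL_n(\Q_p).
\]
Comparing the averages at $x$ and at $x'$, we get $\mu(f'(\mathsf u(t)\,\cdot))=\mu(f')+O(\eps)$ whenever both functions belong to $\mathcal F$.

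\emph{Generation.} It remains to write $s$ as a product of $O(1)$ factors, each of which is $\mathsf u(t)$ or an element of $L$ of norm $p^{O(J)}$. This also determines $J_1$. Call such products short.

Conjugation by the diagonal torus of $L$ gives $\mathsf u(\lambda^4t)$ for all $\lambda\in\Z_p^\times$. For large $p$, every $p$-adic integer is a sum of three fourth powers of units. So all elements of $\mathsf u(\Z_p)$ are short.

The $L[0]$-conjugates of $E_{12}$ span $\mathfrak s$ modulo $p$. This is the statement about isotropic lines used above, read through the trace pairing. Also $\mathfrak s+[\mathfrak s,\mathfrak s]=\mathfrak{sl}_n(\Z_p)$, and
\[
\operatorname{Ad}(1+N_1)N_2-\operatorname{Ad}(1-N_1)N_2=2[N_1,N_2]\qquad\text{if }N_1^2=0.
\]
So $\mathfrak{sl}_n(\Z_p)$ has a basis of matrices $N_i$ of square zero such that all elements of $1+\Z_pN_i$ are short. By Hensel's lemma, all elements of $K[1]$ are short. Conjugating by $\mathsf a_j^{\pm1}$ with $j=O(J)$, we obtain the matrices $1+\lambda E_{1i}$ and $1+\lambda E_{i1}$ with $i\ne1$ and $|\lambda|_p\le p^{O(J)}$. By Gaussian elimination, $s$ is a product of $O(1)$ of these.
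\end{proof}

\subsection{Second step -- lattices}
Let $\Phi_0$ be the average of $\Phi$ over the compact fibers of $\Omega_2\to\Omega_2'$. Put $s=\diag(p^{-1},p,1,\dots,1)\in\SL_n(\Q_p)$ and $\mathcal T\Phi_0(x)=\int_K\Phi_0(s\kappa x)\,d\kappa$. By Proposition \ref{inv}, $\mu(\Phi_0)=\mu(\mathcal T\Phi_0)+O(1/p)$.

For each fixed point of $\Omega_1$, $\mathcal T$ is a Hecke operator applied to a function of mean zero on $\SL_n(\R)/\Gamma_n(q)$. The result has $L^2$ norm $O(p^{-c})$ by \cite[Theorem 1.1]{COU}. Its Lipschitz norm is bounded, so $|\mathcal T\Phi_0|\ll\min(1,\hgt^{O(1)}p^{-c})$ pointwise. By (a),
\begin{equation}\label{zero}
\mu(\Phi_0)\ll p^{-c}.
\end{equation}

\subsection{Third step -- upgrading to grids}
We must rule out concentration near torsion points of small order. For $x\in\Omega$ with $\Omega_2$-component $(m,u)$, put
\[
\mathcal G_D(x)=\bigcup_{1\le r\le D}\big\{y\in(ru+\Z[1/p]^n)m^{-1}\ \big|\ |y_\infty|\le D\big\}\subset(\R\times\Q_p)^n.
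\]
This set does not depend on the representative $(m,u)$. Let $\mathcal B_D$ be the set of $x$ for which some $y\in\mathcal G_D(x)$ has $y_p\in p^2\Z_p^n$. The proof of the next lemma is a simple form of the Margulis function argument of \cite{EMM}.

\begin{lem}\label{tors}
We have $\mu(\mathcal B_D)\ll D^{O(1)}p^{-c}$.
\end{lem}
\begin{proof}
We may assume that $D\le p$. The number $N(x)$ of $y\in\mathcal G_D(x)$ with integral $y_p$ is $\ll D(D\hgt(x))^n$. By (c), $y_p\ne0$ on the support of $\mu$. So
\[
\beta(x)=\max\big(\{0\}\cup\{\operatorname{ord}_p(y_p)-1\mid y\in\mathcal G_D(x)\}\big)
\]
is finite there, and $\mathcal B_D=\{\beta\ge1\}$.

For $\kappa\in L[0]$, the map $x\mapsto\mathsf a_2\kappa x$ replaces each $y_p$ by $y_p\kappa^{-1}\mathsf a_2^{-1}$. This changes $\operatorname{ord}_p(y_p)$ by at most $2$. It lowers it by exactly $2$ outside a set of $\kappa$ of measure $O(1/p)$, because a hyperplane modulo $p$ contains a proportion $O(1/p)$ of the isotropic lines. Non-integral vectors do not contribute to $\beta$, either before or after the step. Hence
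\[
\int_{L[0]}\big(\beta(\mathsf a_2\kappa x)-\beta(x)\big)\,d\kappa\le-1_{\mathcal B_D}(x)+O(\min(1,N(x)/p)).
\]
The left side has $\mu$-integral zero. To see this, apply the invariance of $\mu$ to $\min(\beta,b)$ and let $b\to\infty$; the increments are bounded by $2$. The lemma now follows from (a).
\end{proof}

Let $\tilde\mu$ be the lift of $\mu$ to the covering space
\[
\Omega_1\times\SL_n(\R\times\Q_p)\times(\R\times\Q_p)^n/q\Z[1/p]^n.
\]
It is invariant under $(m,u)\mapsto(m\gamma,u\gamma)$ for $\gamma\in\SL_n(\Z[1/p])$ with $\gamma\equiv1\pmod q$. For $t\in\R\times\Q_p$ put $\chi(t)=e(t_\infty/q-\{t_p/q\}_p)$. For a function $F$ on $\Omega_1\times\SL_n(\R)$ and a column $\xi\in\Z[1/p]^n$, put
\[
I(F,\xi)=\int F(x_1,m_\infty)\,1_K(m_p)\,\chi(u\xi)\,d\tilde\mu.
\]

\begin{lem}\label{four}
Suppose that $\|F\|_\Lip\le1$, that $F$ is supported in $\|m_\infty\|\le Z$, and that $\xi\in\Z^n$ satisfies $0<|\xi|\le Z$. Then $I(F,\xi)\ll Z^{O(1)}p^{-c}$.
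\end{lem}
\begin{proof}
The set $\{\|m_\infty\|\ll Z,\ m_p\in K\}$ covers each point of $\Omega$ at most $O(Z^{O(1)})$ times. Let $\gamma$ be as above, with $\gamma^{\pm1}\in p^{-2}M_n(\Z)$ and with $\gamma$ within $O(1/H)$ of the identity over $\R$, where $1\le H\le p$. By invariance,
\[
I(F,\xi)=\int F(x_1,m_\infty\gamma)\,1_{K\gamma^{-1}}(m_p)\,\chi(u\gamma\xi)\,d\tilde\mu.
\]
The sets $K\gamma^{-1}$ and $K$ are unions of the same number, at most $p^{4n^2}$, of cosets $sK[4]$ with $\|s\|\le p^2$. Left multiplication by $s$ changes only the coordinate $m_p$. Apply Proposition \ref{inv} to the function on $\Omega$ obtained by summing $F(x_1,m_\infty\gamma)1_{K[4]}(m_p)\chi(u\gamma\xi)$ over the fibers of the covering. This function has level $p^4$. We see that $K\gamma^{-1}$ may be replaced by $K$ at a cost $O(Z^{O(1)}/p)$. Therefore
\begin{equation}\label{shift}
I(F,\xi)=I(F,\gamma\xi)+O(Z^{O(1)}/H).
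\end{equation}

Consider the vectors $\lambda=(1,j,\dots,j^{n-1})^t$ with $1\le j\le H$, omitting the one parallel to $\xi$ if there is one. For each of them choose an integral row $\zeta$ with $|\zeta|\ll H^n$, $\zeta\lambda=0$ and $r_\lambda=\zeta\xi\ne0$. Let $W=H^{2n+1}$, and assume that $W\le p$. Then \eqref{shift} applies to
\[
\gamma=1+qtp^{-2}\lambda\zeta,\qquad1\le t\le p^2/W.
\]
Represent $u$ so that $u_p\in p^2\Z_p^n$, and put $\vartheta=u_\infty/p^2$. Then $\chi(u\gamma\xi)=\chi(u\xi)\,e(tr_\lambda\vartheta\lambda)$. The average of the last factor over $t$ is $O(1/W)$, unless
\begin{equation}\label{bad}
\|r_\lambda\vartheta\lambda\|\le W^2/p^2.
\end{equation}

Any $n$ of the vectors $\lambda$ are independent. If \eqref{bad} holds for $n$ of them, then Cramer's rule gives an integer $1\le r\ll(ZH)^{O(1)}$ and $b\in\Z^n$ with $|ru_\infty-p^2b|\ll(ZH)^{O(1)}$. The vector $(ru-p^2b)m^{-1}$ then shows that the point lies over $\mathcal B_D$, for some fixed $D\ll(ZH)^{O(1)}$. Averaging \eqref{shift} over $t$ and $\lambda$, we get
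\[
I(F,\xi)\ll Z^{O(1)}\big(1/H+\mu(\mathcal B_D)\big).
\]
Apply Lemma \ref{tors}, and take $H$ to be a small power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cut $\Phi-\Phi_0$ off at height $Z$. By (a) this costs $O(Z^{-c})$. Lift it to the covering space by a partition of unity in $m_\infty$, and expand in a Fourier series in $u$. This gives
\[
\mu(\Phi-\Phi_0)=\sum_{\xi\in\Z^n\smallsetminus0}I(F_\xi,\xi)+O(Z^{-c}),
\]
where $F_\xi$ is supported in $\|m_\infty\|\ll Z$ and $\|F_\xi\|_\Lip\ll Z^{O(1)}|\xi|^{-n-1}$. Use Lemma \ref{four} for $|\xi|$ up to a large power of $Z$, and the trivial bound beyond it. Taking $Z$ to be a small power of $p$, we get $\mu(\Phi-\Phi_0)\ll p^{-c}$. Together with \eqref{zero}, this proves \eqref{goal}.

So Theorem \ref{main} holds with a positive exponent for every $d\ge4$. The lower bound $\frac12-\frac{3500}d$ is negative for $d<1000$, and for $d\ge1000$ it was proved in Section \ref{circle}.
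\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{lower}

\subsection{Proof of (1)}
By \eqref{latt}, for $g\in\V_T(\Z)$ the lattice $\Lambda(\pi(g))$ has no non-zero vector shorter than $1/Y$. Consider the set of $g\in\mathcal Y_1$ for which $\Lambda(g)$ has a non-zero vector shorter than $1/(2Y)$. Convolve its indicator with a fixed bump function of small support on $G$, and multiply by $w(ge_d)$. Here $w\ge0$ is a fixed bump function that is positive somewhere on $Q=1$.

The resulting function $\phi_T$ has bounded $C^k$ norm and vanishes on $\pi(\V_T(\Z))$. The unimodular lattices of rank $n$ with a non-zero vector shorter than $\eps$ have measure $\asymp\eps^n$. So $\bar\phi_T\gg Y^{-n}w=T^{-1/2}w$. By averaging over $T$, we have $\sum_vw(v/\sqrt T)\gg T^{d/2-1}$ for infinitely many $T$. For these $T$ we get $|\mathcal E_T(\phi_T)|\gg T^{d/2-3/2}$.\qed

\subsection{Proof of (2)}
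As for closed horocycles \cite{Za}, the obstruction comes from the zeros of $\zeta$. Fix a zero $\rho$ on the critical line. The Epstein zeta function $Z_s(g)=\sum_{0\ne x\in g\Z^d}|x|^{-s}$, continued in $s$, is a non-constant function of $g$ for $s=\rho$ and for $s=d-\rho$. So there is a real $\SO(d)$-invariant $\Psi\in C_c^\infty(G/\SL_d(\Z))$ with
\[
\int\Psi=0,\qquad\int\Psi Z_\rho\ne0,\qquad\int\Psi Z_{d-\rho}\ne0.
\]
Suppose that (2) fails for $\delta$. By the Banach--Steinhaus theorem, the bound $O(T^{d/2-1-\delta})$ then holds uniformly for test functions in any bounded subset of $C_c^\infty(\V_1(\R))$. From now on $X=Y^n$ is a real parameter.

By a partition of unity, $\Psi$ is the periodization of some $\psi\in C_c^\infty(\{g_{dd}>0\})$. Then
\[
\langle a_X\Psi,\Psi\rangle=\sum_{\gamma\in\SL_d(\Z)}F_X(\gamma),\qquad F_X(\gamma)=\int_G\psi(g)\psi(a_X^{-1}g\gamma)\,dg.
\]
On the support of $F_X$ we have $\gamma=\kappa a_X\eta$, with $\kappa\in G$ and $\eta\in\bP(\R)$ bounded. So there $Q(\gamma e_d)\asymp X^2$ and $\pi(\gamma)$ is bounded. By \eqref{conj}, $F_X$ and its left and right derivatives are $O(X^{-d})$. Since $\pi$ is equivariant, the restrictions of $X^dF_X$ to the level sets correspond to a bounded subset of $C_c^\infty(\V_1(\R))$.

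Sum the assumed estimate over $T\asymp X^2$. The errors total $O(X^{-2\delta})$. The main terms form a smooth sum over primitive vectors. By M\"obius inversion and Poisson summation this sum is $O(X^{1-d})$, because $\int F_X=0$. Put $f=\Psi^\vee$. By \eqref{split} and Lemma \ref{decay}, there is $\sigma\in(d-\frac12,d)$ with
\begin{equation}\label{corr}
\int_{\R^d}f(Yx',Y^{-n}x_d)f(x)\,dx\ll Y^{-\sigma}.
\end{equation}

The function $f$ is radial and vanishes near $0$. By Lemma \ref{vee}(1), $f\ll(1+|x|)^{-n}$ and $\nabla f\ll(1+|x|)^{-d}$. So the integral in \eqref{corr} differs by $O(Y^{-2n})$ from
\[
I(Y)=\int f(Yx',0)f(x)\,dx.
\]
Also $I(Y)\ll1/Y$ for $Y\le1$. Hence $\int_0^\infty I(Y)Y^{s-1}dY$ is holomorphic in $1<\operatorname{Re}s<\sigma$. For $1<\operatorname{Re}s<n$, polar coordinates show that it is a non-zero constant multiple of
\[
\frac{\Gamma((n-s)/2)}{\Gamma((d-s)/2)}\,\tilde f(s)\,\tilde f(d-s),\qquad\tilde f(s)=\int f(x)|x|^{-s}dx.
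\]
Unfolding for $\operatorname{Re}s>d$ shows that $\tilde f(s)$ is a non-zero constant multiple of $\zeta(s)^{-1}\int\Psi Z_s$. So the displayed product has a pole at $s=d-\rho$. The real part of this point is $d-\frac12<\sigma$, which is a contradiction.\qed

\end{document}
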